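\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ex}[equation]{Example}
\newtheorem{defi}{Definition}

\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}

\begin{document}

\title[An Exact Formula for the Secant Degrees of Toric Surfaces]{An Exact Formula for the Secant Degrees of Toric Surfaces and the Delightfulness Defect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A regular unimodular triangulation of a lattice polygon gives lower bounds for the number $\nu_k$, the $k$-secant degree times the $k$-secant order, of the associated toric surface. These bounds are due to Sturmfels and Sullivant and, for $k=2,3$, to Postinghel. We replace them by an equality which holds for every $k$, every polygon and every regular unimodular triangulation: $\nu_k$ counts certain sets of $k$ lattice triangles and parallelograms, with weights which are powers of $2$. For $k=2$ the contribution of each lattice point is computed in closed form.
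\end{abstract}

\maketitle

\section*{Introduction}

Counting the multisecant spaces of a surface $X\subseteq\p^r$ is a classical enumerative problem. If the $k$-secant variety $\Sec_k(X)$ has dimension $3k-1$, a general subspace of codimension $3k-1$ meets a finite number $\nu_k(X)$ of $k$-secant $\p^{k-1}$'s. This number is known when $X$ is smooth and its embedding is positive enough with respect to $k$. A toric surface is usually singular, and its boundary curves may have very small degree.

Let $X$ be the toric surface of a lattice polygon $P$, and let $D$ be a regular unimodular triangulation of $P$. Sturmfels and Sullivant \cite[Theor.~5.4]{SS} showed that $\nu_k(X)$ is at least the number $\bar\nu_k(D)$ of \emph{skew $k$-sets}, i.e., sets of $k$ pairwise disjoint triangles of $D$. Ciliberto, Dumitrescu and Miranda \cite{CDM} asked how the singularities of the configuration account for the difference. For $k=2,3$, Postinghel \cite[Theor.~4.1]{Po} proved that
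$$\nu_k(X)\geq\bar\nu_k(D)+\sum_p\nu_k(Z_p).$$
Here $p$ runs over lattice points whose star in $D$ is convex and is a cell of an intermediate regular subdivision, and $Z_p$ is the toric surface of the star. This inequality can be strict already for $k=2$. In this paper we determine the difference $\nu_k(X)-\bar\nu_k(D)$ exactly, for all $k$ and with no hypothesis on $P$ or $D$.

In Section \ref{polygons} and Section \ref{secants} we fix the notation, recall the known formulas and attach $k$ affine functions on $P$ to each of the secant spaces to be counted. The use of such functions goes back to the tropical approach of Draisma \cite{Dr} to secant dimensions.

In Section \ref{linked} we introduce \emph{linked $k$-sets}. They generalize skew $k$-sets by allowing parallelograms as well as triangles, and by allowing two of these to share a vertex.

In Section \ref{formula} we prove the main result, Theorem \ref{main}: $\nu_k(X)$ is the number of linked $k$-sets adapted to a lifting function of $D$, where a set with $c$ cycles is counted $2^c$ times. We first prove this for one lifting function on a long rectangle. We then show that the statement survives when the function crosses a wall, and that it passes to subpolygons.

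In Section \ref{defect} we apply the theorem. For $k=2$ we compute the contribution of every lattice point, which turns Postinghel's inequality into an explicit equality and gives a closed formula for $\nu_2$ of any toric surface $X_P$. We also exhibit delightful triangulations in every sectional genus.

\section{Lattice polygons and lifting functions}\label{polygons}

\subsection{Tiles and regular subdivisions}

Throughout, $P\subseteq\R^2$ is a two-dimensional convex lattice polygon and $A=P\cap\Z^2$. Areas, lengths and distances are normalized with respect to the lattice.

\begin{thm}[\cite{Ra}]\label{hollow}
A convex lattice polygon without interior lattice points either lies between two consecutive parallel lattice lines, or is lattice equivalent to the triangle with vertices $(0,0),(2,0),(0,2)$.
\end{thm}

In particular, a polygon whose only lattice points are its vertices is a triangle of area $1$ or a parallelogram of area $2$. We call the vertex set of such a polygon a \emph{tile}.

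A function $f\in\R^A$ induces a \emph{regular subdivision} of $P$. Its faces are the convex hulls of the sets $\{a\in A:\ell(a)=f(a)\}$, where $\ell$ is affine and $\ell\leq f$ on $A$. We say that $f$ is \emph{strictly convex} if every point of $A$ is a vertex of this subdivision. Such functions form an open convex cone $\CC\subseteq\R^A$.

A \emph{relation} of $f$ is a vector $r\in\Q^A$ with $\sum r(a)f(a)=0$. We call $f$ \emph{generic} if it has no nonzero relation, and \emph{subgeneric} if its relations form a space of dimension at most one. By a \emph{lifting function} we mean a generic element of $\CC$. A lifting function induces a regular unimodular triangulation. Every such triangulation arises in this way, since the functions inducing it form an open set.

\subsection{Cells and ties}

Given $f\in\CC$ and a tuple $\ell=(\ell_1,\dots,\ell_k)$ of affine functions on $\R^2$, put
$$\hat f=\max(f,\ell_1,\dots,\ell_k)\in\R^A,\qquad C_i=\{a\in A:\ell_i(a)=\hat f(a)\},$$
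and $Q_i=\conv(C_i)$. The $C_i$ are the \emph{cells} of $(f,\ell)$. We have $\ell_j\leq\ell_i$ on $Q_i$, with strict inequality in the interior if $\ell_j\neq\ell_i$. By strict convexity,
\begin{equation}\label{nonvertex}
f(b)<\ell_i(b)\quad\text{if $b\in A\cap Q_i$ is not a vertex of $Q_i$.}
\end{equation}
Hence $C_i=A\cap Q_i$.

The first lemma is a variant of a fact familiar from the theory of nodal tropical curves, cf.\ \cite{Mi}.

\begin{lemma}\label{indep}
Suppose that the $\ell_i$ are distinct. Let $I$ be a set of indices such that each $Q_i$, $i\in I$, is a parallelogram or a trapezium whose bases have a fixed direction. Let $\rho_i\in\R^A$ be the affine dependence among the four vertices of $Q_i$. Then the $\rho_i$, $i\in I$, are linearly independent.
\end{lemma}

\begin{proof}
Choose a general vector $\xi$ close to the fixed direction. Each $Q_i$, $i\in I$, has a vertex $v_i$ such that $v_i-\epsilon\xi$ is interior to $Q_i$ for small $\epsilon>0$. If $v_i\in C_j$ with $j\neq i$, then $\ell_j-\ell_i$ is zero at $v_i$ and negative at $v_i-\epsilon\xi$, so $\partial_\xi\ell_j>\partial_\xi\ell_i$. Among the indices occurring in a linear dependence, take $i$ with $\partial_\xi\ell_i$ maximal. Then $\rho_i$ is the only term involving $v_i$, a contradiction.
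\end{proof}

\begin{lemma}\label{ties}
Let $B_1,\dots,B_s\subseteq A$, and let $U_j\subseteq\R^{B_j}$ be rational subspaces whose annihilators $U_j^\perp\subseteq\R^{B_j}\subseteq\R^A$ form a direct sum. Let $f$ be generic and let $\varphi_j\in U_j$. Suppose that, for each $a\in A$, some $m_a+1$ of the numbers $f(a)$ and $\varphi_j(a)$, $a\in B_j$, coincide, and express this by $m_a$ equations. Then the linear parts of all these equations are linearly independent on $\prod U_j$. In particular $\sum m_a\leq\sum\dim U_j$.
\end{lemma}

\begin{proof}
A dependence may be taken rational. It combines the equations into
$$\sum_a r_0(a)f(a)+\sum_{j\geq1}\sum_{a\in B_j}r_j(a)\varphi_j(a)=0,$$
where the $r_j\in\Q^A$ are not all zero, $r_0+\dots+r_s=0$, and $r_j\in U_j^\perp$ for $j\geq1$. Thus $r_0$ is a relation of $f$, so $r_0=0$. Since the sum of the $U_j^\perp$ is direct, all the $r_j$ vanish, a contradiction.
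\end{proof}

\section{Secant varieties}\label{secants}

Let $T$ be the three-dimensional algebraic torus. For $z=(c,x,w)\in T$ and $a=(a_1,a_2)\in\Z^2$, write $z^a=cx^{a_1}w^{a_2}$. The map $z\mapsto(z^a)_{a\in A}$ identifies $T$ with a dense open subset of the affine cone over the complex toric surface $X=X_P\subseteq\p^{\#A-1}$.

If $\dim\Sec_k(X)=3k-1$, let $\mu_k(X)$ be the $k$-secant order, i.e., the number of $k$-secant $\p^{k-1}$'s through a general point of $\Sec_k(X)$. Then
$$\nu_k(X)=\mu_k(X)\cdot\deg\Sec_k(X).$$
If the dimension is smaller, we put $\nu_k(X)=0$. Following \cite{CDM,Po}, but allowing the value $0$, we call a triangulation $D$ \emph{$k$-delightful} if $\nu_k(X)=\bar\nu_k(D)$, and \emph{delightful} if this holds for all $k$.

For smooth toric surfaces, Cox and Sidman \cite{CS} computed $\nu_2$ from Severi's double point formula. Double point formulas with isolated singularities were studied by Catanese and Oguiso \cite{CO}. For smooth surfaces, Le Barz \cite{LB} gave a trisecant formula, with a correction for each line. For a smooth surface with a $(k-1)$-very ample embedding, $\nu_k$ is a Segre number on the Hilbert scheme of points. Its value was conjectured by Lehn \cite{Le} and established by Voisin \cite{Vo} and by Marian, Oprea and Pandharipande \cite{MOP}. The positivity hypothesis fails as soon as $P$ has a side of length less than $k-1$. None of these results is used below.

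\subsection{The secant equations}

Let $t_a$ and $u_{h,a}$, for $a\in A$ and $1\leq h\leq3k$, be indeterminates, and let $K$ be an algebraic closure of $\C(t,u)$. Consider the following system in $(z_1,\dots,z_k)\in T(K)^k$:
\begin{equation}\label{system}
\sum_{a\in A}u_{h,a}\frac{y(a)}{t_a}=1\quad(1\leq h\leq3k),\qquad\text{where }y(a)=z_1^a+\dots+z_k^a .
\end{equation}
It asks that the point $y$ of the affine cone $\Sigma$ over $\Sec_k(X)$ lie on a generic affine subspace of codimension $3k$. Therefore (\ref{system}) has exactly $k!\,\nu_k(X)$ solutions. By generic smoothness they are all simple.

For $f\in\R^A$, give $\C(t,u)$ the following non-archimedean absolute value. It is trivial on $\C$, we have $|u_{h,a}|=1$ and $|t_a|=e^{f(a)}$, and the value of a polynomial is the largest value of its terms. An \emph{$f$-norm} is an extension of this absolute value to $K$. Any two $f$-norms are conjugate under $\operatorname{Gal}(K/\C(t,u))$. Since $K$ is algebraically closed, Hensel's lemma holds for each of them. A bar denotes reduction to the residue field.

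\begin{lemma}\label{bounded}
For every $f\in\R^A$, every $f$-norm and every solution of (\ref{system}), we have $|y(a)|\leq e^{f(a)}$ for all $a\in A$, with equality for at least $3k$ points.
\end{lemma}

\begin{proof}
The vector $\eta=(y(a)/t_a)_a$ lies on a cone of dimension at most $3k$ defined over $\C(t)$. Reduction preserves the Hilbert function, so it gives a cone $\Sigma_0$ of the same dimension over the residue field $\kappa_0$ of $\C(t)$. The $\bar u_{h,a}$ are algebraically independent over $\kappa_0$. Hence the $3k$ linear forms with these coefficients have no common zero on $\Sigma_0\setminus\{0\}$. If some $|\eta(a)|>1$, dividing $\eta$ by a largest coordinate and reducing would produce such a zero.

So $\eta$ is integral and $\sum_a\bar u_{h,a}\bar\eta(a)=1$ for all $h$. The vector $(1,\dots,1)$ is not in the span of fewer than $3k$ columns of $(\bar u_{h,a})$, so $\bar\eta$ has at least $3k$ nonzero coordinates.
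\end{proof}

The \emph{tropicalization} of a solution is the tuple $\ell$ of affine functions $\ell_i(a)=\log|z_i^a|$. For $f\in\CC$, Lemma \ref{bounded} has two consequences for the cells of $(f,\ell)$.
\begin{itemize}
\item[(T1)] The set $\{a:|y(a)|=e^{f(a)}\}$ has at least $3k$ elements and is contained in $\bigcup C_i$.
\item[(T2)] If $a\in\bigcup C_i$, at least two of $f(a),\ell_1(a),\dots,\ell_k(a)$ equal $\hat f(a)$.
\end{itemize}
For (T2), note that if $\hat f(a)>f(a)$, then the largest terms of $y(a)$ must cancel.

\section{Linked $k$-sets}\label{linked}

Let $\Lambda=\{C_1,\dots,C_k\}$ be a set of tiles in $A$ such that no point belongs to three of them. A point which belongs to two tiles is a \emph{joint}. The \emph{graph} of $\Lambda$ has the tiles as vertices and the joints as edges.

\begin{defi}
We say that $\Lambda$ is a \emph{linked $k$-set} if each connected component of its graph is of one of the following kinds:
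\begin{enumerate}
\item a tree in which exactly one tile is a triangle;
\item a graph with exactly one cycle, in which all tiles are parallelograms, and such that the cycle enters and leaves an odd number of them at opposite vertices.
\end{enumerate}
We denote by $c(\Lambda)$ the number of cycles.
\end{defi}

\begin{defi}
A linked $k$-set $\Lambda$ is \emph{adapted} to $f\in\CC$ if its tiles become cells of a regular subdivision when $f$ is raised at the joints. Precisely, there must be a function $\hat f\in\R^A$, with $\hat f>f$ at the joints and $\hat f=f$ elsewhere, and affine functions $\ell_i\leq\hat f$ with equality exactly on $C_i$. We put
$$\tau_k(f)=\sum_{\Lambda\text{ adapted to }f}2^{c(\Lambda)}.$$
\end{defi}

This agrees with the notation of Section \ref{polygons}: the tiles are the cells of $(f,\ell)$. Let $S=\bigcup C_i$. The $\ell_i$ satisfy one equation for each $a\in S$:
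\begin{equation}\label{tieeq}
\ell_i(a)=f(a)\ \text{ if $a$ lies only in $C_i$},\qquad\ell_i(a)=\ell_j(a)\ \text{ if $a\in C_i\cap C_j$}.
\end{equation}
Let $M$ be the integral matrix of this system in the $3k$ coefficients of $\ell$.

\begin{lemma}\label{det}
The matrix $M$ is square and nonsingular if and only if $\Lambda$ is linked. In that case $|\det M|=2^{c(\Lambda)}$, and $\Lambda$ has as many joints as parallelograms.
\end{lemma}

\begin{proof}
The matrix has one block for each component, so we may assume that the graph is connected. If there are $q$ parallelograms and $e$ joints, then $\#S=3k+q-e$. So $M$ is square if and only if $e=q$. Since $e\geq k-1$ and $q\leq k$, this means a tree with one triangle, or a graph with one cycle and no triangle.

Consider the kernel of $M$ on $(\R/\Z)^{3k}$. It has order $|\det M|$, or is infinite if $\det M=0$. Each tile contains an affine basis of $\Z^2$. So the kernel consists of the functions $\gamma:S\to\R/\Z$ which vanish off the joints and have equal sums on the two diagonals of each parallelogram. If a parallelogram is a leaf, $\gamma$ vanishes at its joint, and we may remove it. For a tree this gives $\gamma=0$. Otherwise only the cycle remains. Consecutive joints $b,b'$ of the cycle satisfy $\gamma(b')=\gamma(b)$ if they are adjacent vertices of their tile, and $\gamma(b')=-\gamma(b)$ if they are opposite. An odd number of sign changes leaves two solutions, and an even number leaves infinitely many.
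\end{proof}

Thus $\ell$ and $\hat f$ are determined by $\Lambda$ and depend linearly on $f$. Being adapted is a finite list of strict linear inequalities on $f$, so it is an open condition. If two tiles of an adapted set shared two points, these would form a common side, giving a cycle with no pair of opposite vertices. So two tiles share at most one point, and all cycles have length at least $3$.

\begin{ex}
If $f$ is a lifting function of $D$, the adapted linked $k$-sets without parallelograms are the skew $k$-sets of $D$. Any other adapted linked $2$-set consists of a triangle and a parallelogram with a common vertex.

Cycles do occur. On the pentagon with vertices $(-1,-1)$, $(0,-1)$, $(2,0)$, $(0,2)$, $(-1,0)$, take $\hat f=\max(0,\,a_1-3a_2-1,\,a_2-3a_1-1)$. The three affine functions give the parallelograms on the right of Figure \ref{fig}. They form a linked $3$-set adapted to the function obtained by lowering $\hat f$ slightly at the three joints.
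\end{ex}

\begin{figure}[h]
\setlength{\unitlength}{0.4mm}
\begin{picture}(40,60)(0,0)
\put(0,20){\line(1,0){40}}\put(20,0){\line(0,1){40}}\put(0,20){\line(1,-1){20}}
\put(20,40){\line(1,0){20}}\put(40,20){\line(0,1){20}}\put(20,20){\circle*{4}}
\end{picture}\hspace{2cm}
\begin{picture}(60,60)(0,0)
\put(0,0){\line(1,0){20}}\put(20,0){\line(2,1){40}}\put(0,0){\line(2,1){40}}
\put(0,0){\line(0,1){20}}\put(0,20){\line(1,2){20}}\put(0,0){\line(1,2){20}}
\put(20,20){\line(1,0){40}}\put(20,20){\line(0,1){40}}
\put(20,40){\line(1,0){20}}\put(40,20){\line(0,1){20}}
\put(0,0){\circle*{4}}\put(40,20){\circle*{4}}\put(20,40){\circle*{4}}
\end{picture}
\caption{Linked sets of weight $1$ and $2$, with their joints}\label{fig}
\end{figure}

The next proof lifts the solutions of a binomial system, as in the polyhedral method of Huber and Sturmfels \cite{HS}.

\begin{prop}\label{lower}
Let $f$ be a lifting function and fix an $f$-norm. Let $\Lambda$ be an adapted linked $k$-set, with its tiles ordered, and let $\ell$ solve (\ref{tieeq}). Then exactly $2^{c(\Lambda)}$ solutions of (\ref{system}) have tropicalization $\ell$. Consequently $\nu_k(X)\geq\tau_k(f)$.
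\end{prop}

\begin{proof}
The coefficients of $\ell$ are rational combinations of the $f(a)$, so there are $\zeta_i\in T(K)$ with $\log|\zeta_i^a|=\ell_i(a)$. We look for solutions $z_i=\zeta_i\theta_i$ in which the coordinates of $\theta_i$ are units. Since $\#S=3k$, Cramer's rule turns (\ref{system}) into
$$\frac{y(a)}{t_a}=\alpha_a+\sum_{b\notin S}\beta_{ab}\frac{y(b)}{t_b}\quad(a\in S),\qquad|\alpha_a|=1,\quad|\beta_{ab}|\leq1.$$
For $b\notin S$, the coefficients of $y(b)/t_b$ as a Laurent polynomial in $\theta$ have absolute value less than $1$. Divide the equation of $a$ by an element of absolute value $e^{\hat f(a)-f(a)}$ and reduce. The result sets $\theta_i^a$ equal to a nonzero constant if $a$ lies only in $C_i$. It sets $\theta_i^a/\theta_j^a$ equal to a nonzero constant if $a\in C_i\cap C_j$. This binomial system has exponent matrix $M$, so it has $2^{c(\Lambda)}$ solutions, all simple. Each lifts uniquely by Hensel's lemma.
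\end{proof}

We call the solutions obtained in this way \emph{linked}. We call a lifting function $f$ \emph{exact} if $\nu_k(X)=\tau_k(f)$. For any $f$-norm, $f$ is exact if and only if all solutions are linked.

\section{A formula for $\nu_k$, $k\geq1$}\label{formula}

\begin{thm}\label{main}
Let $P$ be any convex lattice polygon, $D$ any regular unimodular triangulation of $P$, and $f$ any lifting function of $D$. For every $k\geq1$,
$$\nu_k(X_P)=\tau_k(f)=\bar\nu_k(D)+\sum_\Lambda2^{c(\Lambda)},$$
where $\Lambda$ runs over the linked $k$-sets adapted to $f$ which contain a parallelogram.
\end{thm}

In particular, $\Sec_k(X_P)$ has dimension $3k-1$ if and only if an adapted linked $k$-set exists. Moreover $D$ is $k$-delightful if and only if no such set contains a parallelogram.

\subsection{Proof of Theorem \ref{main}}

Fix $k$. We must show that every lifting function is exact.

\subsubsection{Long rectangles}

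\begin{prop}\label{rect}
Let $P=[0,n]\times[0,m]$ with $n\geq2k$ and $m\geq1$. Then $P$ has an exact lifting function, and $\nu_k(X_P)$ equals
$$R=\sum_{k_1+\dots+k_m=k}\bigl[h_1^{k_1}\cdots h_m^{k_m}\bigr]\prod_{j=0}^m(1+h_j+h_{j+1})^{n+1-k_j-k_{j+1}}.$$
Here the brackets extract a coefficient, and $h_j=k_j=0$ for $j=0,m+1$.
\end{prop}

\begin{proof}
By Proposition \ref{lower}, it suffices to prove that $\nu_k\leq R$, and that $R\leq\tau_k(f)$ for some lifting function $f$. We call $\{(s,j):0\leq s\leq n\}$ the $j$-th \emph{row}.

\emph{Step 1: the points of a solution do not collide.} For an effective divisor $E$ of degree $e\leq k$ on $\p^1$, let $\langle E\rangle$ be the $e$-dimensional vector space spanned by $E$ on the rational normal curve of degree $n$. These spaces form a subbundle of $\mathcal O^{n+1}$ on $\p^e$, with quotient $\mathcal O(1)^{n+1-e}$. In particular they are compatible with reduction. Disjoint divisors of total degree at most $k$ span independent spaces.

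Take a norm for the function $(s,j)\mapsto2j^2$, and let $t$ be a square root of $t_{(0,1)}$, so that $\log|t|=1$. Take a solution $z_i=(c_i,x_i,w_i)$ and put $\eta(s,j)=y(s,j)/t^{2j^2}$. By Lemma \ref{bounded}, $\eta$ is integral. Its reduction satisfies $3k$ equations $\sum_a\bar u'_{h,a}\bar\eta(a)=1$ whose coefficients are algebraically independent over $\C$. Hence $\bar\eta$ lies on no variety defined over $\C$ of dimension less than $3k$.

Partition $\{1,\dots,k\}$ into classes $I$ according to the reduction $\bar x_I\in\p^1$ of $x_i$. Write $y=\sum y_I$ and $\eta=\sum\eta_I$ accordingly, and denote the $j$-th rows by $y_{I,j}$ and $\eta_{I,j}$. Each $\eta_{I,j}$ is integral, for otherwise rescaling and reducing would give a dependence among the spaces $\langle\#I\cdot\bar x_I\rangle$. Fix $I$, and let $e_j\leq\#I$ be minimal with $\bar\eta_{I,j}\in\langle e_j\bar x_I\rangle$.

For a vector $v=(v_0,\dots,v_n)$, let $H(v)$ be the Hankel matrix $(v_{p+q})$, with $0\leq p\leq k$ and $0\leq q\leq n-k$. Moving $\bar x_I$ to $0$ shows that $H(\bar\eta_{I,j})$ has rank $e_j$. Now let $j,j'\in\{0,\dots,m\}$ run over one parity class, and form the matrix with blocks $H(y_{I,(j+j')/2})$. Each $z_i$ contributes a matrix of rank one, so the rank is at most $\#I$. Divide the $j$-th block row and the $j$-th block column by $t^{j^2}$. The blocks become
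$$t^{-(j-j')^2/2}\,H(\eta_{I,(j+j')/2}),$$
so the reduction is block diagonal. Therefore
$$\sum_{j\text{ even}}e_j\leq\#I,\qquad\sum_{j\text{ odd}}e_j\leq\#I.$$

It follows that $\bar\eta$ lies on a variety defined over $\C$ of dimension at most $\sum_I(1+2\#I)\leq3k$. Equality must hold throughout. So every class is a singleton, no $\bar x_i$ is $0$ or $\infty$, and each $z_i$ contributes to exactly two rows of $\bar\eta$. These rows are consecutive, because $\log|c_iw_i^j|$ is affine in $j$ and at most $2j^2$.

\emph{Step 2: $\nu_k\leq R$.} Fix the two rows to which each $z_i$ contributes, and let $k_j$ points contribute to the rows $j-1$ and $j$. After rescaling by powers of $t$, the coordinates of the $z_i$ are units. The reduced system consists of $3k$ generic equations pulled back by a map defined over $\C$, so its solutions are simple. By Hensel's lemma, distinct solutions have distinct reductions.

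Let $E_j$ be the sum of the $k_j$ points $\bar x_i$ attached to the rows $j-1,j$, and put $E_0=E_{m+1}=0$. Since the $\bar x_i$ are distinct, the reduction is determined, up to order, by the point $(E_1,\dots,E_m,\bar\eta)$ of the vector bundle
$$V=\bigoplus_{j=0}^m\langle E_j+E_{j+1}\rangle\subseteq\mathcal O^A\quad\text{on}\quad\p^{k_1}\times\dots\times\p^{k_m}.$$
The total space has dimension $3k$. The number of its points which satisfy the generic equations is
$$\int_{\p(V)}c_1(\mathcal O(1))^{3k-1}=\int c_k(\mathcal O^A/V),$$
where $\p(V)$ is the bundle of lines. With $h_j$ the hyperplane class of $\p^{k_j}$, this is the term of $R$ indexed by $(k_1,\dots,k_m)$.

\emph{Step 3: $R\leq\tau_k(f)$.} Take $f(s,j)=(s+nj)^2+Nj^2$ with $N\gg0$. The slopes $f(s+1,j)-f(s,j)$ increase strictly along each row, and those of a row exceed those of all lower rows.

Expanding in trinomial coefficients gives
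$$R=\sum\ \prod_{j=0}^m\binom{n+1-k_j-k_{j+1}}{\alpha_j,\ \beta_{j+1}},$$
where the sum is over all $(k_j)$ and all decompositions $k_j=\alpha_j+\beta_j$. Reserve the first $\beta_j$ and the last $\alpha_{j+1}$ points of the $j$-th row. The $j$-th factor counts the choices of pairwise disjoint unit segments among the remaining points, with $\alpha_j$ of them labelled \emph{down} and $\beta_{j+1}$ labelled \emph{up}. We attach a linked $k$-set to each such choice.

Let $J_1,\dots,J_q$ be the down segments of the row $j+1$, from left to right, and let $\sigma_1<\dots<\sigma_q$ be the slopes of $f$ on them. Let $p_1,\dots,p_q$ be the last $q$ points of the row $j$, from left to right. If $q\geq1$, form the parallelograms $J_i\cup\{p_i,p_{i+1}\}$, for $i<q$, and the triangle $J_q\cup\{p_q\}$. They form a path with joints $p_2,\dots,p_q$. Set $\hat f(p_1)=f(p_1)$ and $\hat f(p_{i+1})=\hat f(p_i)+\sigma_i$. Symmetrically, from right to left, attach the up segments of each row to the first points of the next row.

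By the ordering of the slopes, $\hat f>f$ at the joints and $\hat f$ is strictly convex on each row. On the two rows of a tile, its affine function is at most $\hat f$, with equality exactly on the tile. On the other rows it is less than $f$, because $N\gg0$. So the linked set is adapted to $f$. The triangle of each component shows which row carries its segments, so different choices give different linked sets. All of them remain adapted after a small generic perturbation of $f$.
\end{proof}

\subsubsection{Changing the lifting function}

Now $P$ is arbitrary. As in the invariance proofs for counts of tropical curves \cite{GM}, we first describe the degenerations which occur in codimension one.

\begin{lemma}\label{wall}
Let $\Lambda=\{C_1^0,\dots,C_k^0\}$ be a linked $k$-set adapted to lifting functions $f_n$ which converge to a subgeneric $f\in\CC$. Let $\ell^{(n)}$ and $\ell$ solve (\ref{tieeq}) for $f_n$ and $f$, and let $C_i$ be the cells of $(f,\ell)$. Then the $\ell_i$ are distinct. Either all the $C_i$ are tiles or, after renumbering, the following hold.
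\begin{enumerate}
\item $C_3,\dots,C_k$ are tiles.
\item $Q_1\cap Q_2$ is a common side with exactly three lattice points $a,b,c$, where $b$ is the midpoint. Each of $Q_1,Q_2$ has height one over this side, and is a triangle or a trapezium whose other base has length one.
\item $\hat f(b)>f(b)$, and $b\notin C_i$ for $i\geq3$.
\item $\ell_1^{(n)}-\ell_2^{(n)}$ vanishes neither at $a$ nor at $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the space of tuples of affine functions satisfying the equations (\ref{tieeq}) at the joints. Solving (\ref{tieeq}) is a surjective linear map $\R^A\to W$ defined over $\Q$. So $\ell^{(n)}$ lies in no rational hyperplane of $W$, and $\ell$ lies in no rational subspace of $W$ of codimension two.

For a tuple in $W$ and a joint $b$, let $\lambda_b$ be the difference of the two functions meeting at $b$, with signs chosen coherently along each cycle. The only constraints on the $\lambda_b$ are that $\lambda_b(b)=0$ and that their sum along each cycle is zero. Given two distinct points, every affine function is the sum of one vanishing at the first and one vanishing at the second. Hence:
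\begin{itemize}
\item[$(*)$] on a set of joints which omits at least two joints of each cycle, the $\lambda_b$ can be prescribed freely, subject to $\lambda_b(b)=0$.
\end{itemize}
Cycles have length at least $3$, so $(*)$ applies to a shortest path between two tiles of a component. Thus $\ell_i=\ell_j$ is a condition of codimension at least two in $W$. This is clear also for tiles in different components. So the $\ell_i$ are distinct. Since $C_i\supseteq C_i^0$, the $Q_i$ are two-dimensional, and their interiors are disjoint.

Suppose that $b\in C_i$ is not a vertex of $Q_i$. By (\ref{nonvertex}), $\hat f(b)>f(b)$. The same holds for $f_n$ when $n$ is large, so $b$ is a joint of $\Lambda$ and lies in some other cell $C_j$. The nonzero function $\ell_i-\ell_j$ vanishes at $b$, is nonnegative on $Q_i$ and is nonpositive on $Q_j$. So $b$ is inside a side of $Q_i$, and $\ell_i=\ell_j$ on the line of this side. It is therefore also a side of $Q_j$. Only one $Q_j$ can lie across it, so $b$ is the joint of $C_i^0$ and $C_j^0$ and lies in no third cell. Two tiles have at most one joint, so the side has length two. Call such a side \emph{long}. We have also shown that no $Q_i$ has an interior lattice point.

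Suppose that there are two long sides $L,L'$, with midpoints $b,b'$. Then $\ell$ satisfies $\lambda_b|_L=0$ and $\lambda_{b'}|_{L'}=0$, so these two linear conditions are dependent on $W$. By $(*)$, the joints $b,b'$ lie on a cycle of length three. Let $b''$ be its third joint. The pair $(\lambda_b,\lambda_{b'})$ is subject only to $\lambda_b(b'')+\lambda_{b'}(b'')=0$, so the dependence forces the lines of $L$ and $L'$ to pass through $b''$. Thus $L$ and $L'$ are non-parallel sides of length two of one polygon $Q_i$. By Theorem \ref{hollow}, $Q_i$ has a third long side. Its midpoint is a joint of $C_i^0$ other than $b,b'$, so it is not on the cycle. By $(*)$, this side and $L$ impose independent conditions, a contradiction.

So there is at most one long side. Statements (1)--(3) now follow from Theorem \ref{hollow}. Statement (4) follows from $(*)$ and the genericity of $f_n$.
\end{proof}

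\begin{prop}\label{local}
Let $f\in\CC$ be subgeneric and a limit of exact lifting functions $f_n$. Then every lifting function sufficiently close to $f$ is exact.
\end{prop}

\begin{proof}
Suppose that $f'_n\to f$ are lifting functions which are not exact. Choose $f_n$-norms $|\cdot|_n$ and $f'_n$-norms $|\cdot|'_n$. For $\alpha\in K^*$, the minimal polynomial of $\alpha$ shows that $\log|\alpha|_n$ and $\log|\alpha|'_n$ are bounded. So both sequences converge along a nonprincipal ultrafilter, and the limits are $f$-norms. After applying one Galois automorphism to the second sequence, they have the same limit $|\cdot|$. By passing to subsequences, we have ordinary convergence on any given finite subset of $K$.

There are finitely many solutions and finitely many linked sets. So we may fix a solution $z$ which is not linked for any $|\cdot|'_n$, and which corresponds to the same linked set for all $|\cdot|_n$. Its tropicalization $\ell$ for $|\cdot|$, with cells $C_i$, is described by Lemma \ref{wall}. Take $n$ large, and write $f'=f_n'$ and $|\cdot|'=|\cdot|'_n$. Let $\ell'$ be the tropicalization of $z$ for $|\cdot|'$, and let $C'_i$ be the cells of $(f',\ell')$. Then the $\ell'_i$ are distinct and $C'_i\subseteq C_i$.

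\emph{Case 1: no $C'_i$ contains three collinear points.} Each $C_i'$ is then affinely independent or a parallelogram tile. Let $U_i$ be the space of restrictions of affine functions to $C'_i$. Let $m_a+1$ be the number of times the maximum of $f'(a),\ell'_1(a),\dots,\ell'_k(a)$ is attained. By (T1), (T2) and Lemmas \ref{indep} and \ref{ties},
$$3k\leq\#\bigcup C'_i\leq\sum m_a\leq\sum\dim U_i\leq3k.$$
So all the $C'_i$ are tiles, $m_a=1$ on their union, and the matrix $M$ is square and nonsingular. By Lemma \ref{det}, the $C'_i$ form a linked set adapted to $f'$. Hence $z$ is linked for $|\cdot|'$, a contradiction.

\emph{Case 2: some $C_i'$ contains three collinear points.} With the notation of Lemma \ref{wall}, we may assume $a,b,c\in C'_1$. By (3) and (T2), $b\in C'_2$. So $\ell_1'=\ell'_2$ on the line through $a,b,c$. Put
$$Y(p)=z_1^p+z_2^p,\qquad x_i=z_i^c/z_i^b\ \ (i=1,2),\qquad B=(C_1\cup C_2)\setminus\{b\}.$$
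Then $|x_1|'=|x_2|'=e^\sigma$ for some $\sigma$, and
\begin{equation}\label{recurrence}
Y(c)-(x_1+x_2)Y(b)+x_1x_2Y(a)=0.
\end{equation}

Consider first the limit norm. We have $|Y(p)|=e^{\hat f(p)}$ for all $p\in B$. For $p\neq a,c$ this holds because only one summand has that absolute value. For $p=a,c$, statement (4) gives $|Y(p)|_n=\max(|z_1^p|_n,|z_2^p|_n)$, and we pass to the limit. On the other hand $Y(b)=y(b)-\sum_{i\geq3}z_i^b$, so $|Y(b)|<e^{\hat f(b)}$ by (3) and Lemma \ref{bounded}. Hence the middle term of (\ref{recurrence}) is strictly smaller than the other two.

This remains true for $|\cdot|'$, so $|Y(c)|'=e^{2\sigma}|Y(a)|'$. If $Q_i$, $i=1,2$, is a trapezium, then on its short base $\log|Y|'$ agrees with $\ell'_i$, whose slope there is also $\sigma$. Therefore $\varphi=\log|Y|'$ belongs to the space $U\subseteq\R^B$ of functions which are affine on the vertex set of $Q_1$ and on that of $Q_2$. This space has dimension $4$, and its annihilator is spanned by the $\rho_i$ of the trapezia.

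By (T1), there are at least $3k-1$ points $p\neq b$ with $|y(p)|'=e^{f'(p)}$, and they all lie in $B\cup C_3\cup\dots\cup C_k$. In the equation
$$y(p)=Y(p)+z_3^p+\dots+z_k^p$$
the largest value of $|\cdot|'$ is attained by two terms. A term $Y(p)$ with $p\notin B$, or $z_i^p$ with $p\notin C_i$, is not among the largest, as one sees in the limit. So two of the numbers $f'(p)$, $\varphi(p)$ (if $p\in B$) and $\ell_i'(p)$ (if $i\geq3$ and $p\in C_i$) coincide. By Lemma \ref{indep} for $(f,\ell)$, we may apply Lemma \ref{ties} to $U$ and the spaces of affine functions on $C_3,\dots,C_k$. It gives
$$3k-1\leq4+3(k-2)=3k-2,$$
a contradiction.
\end{proof}

\begin{cor}\label{invariance}
If one lifting function on $P$ is exact, then all are.
\end{cor}

\begin{proof}
Let $f^1$ be any lifting function. Being adapted is an open condition, so by Proposition \ref{lower} all generic functions near an exact one are exact. Choose an exact $f^0$ outside the countably many hyperplanes $E+\R f^1$, where $E\subseteq\R^A$ is a rational subspace of codimension two. Every point of the segment $[f^0,f^1]\subseteq\CC$ is then subgeneric, and all but countably many are generic. By Proposition \ref{local}, the closure of the set of exact points of the segment is open in it. So it is the whole segment, and $f^1$ is exact by the same proposition.
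\end{proof}

\subsubsection{Passing to subpolygons}

By Proposition \ref{rect} and Corollary \ref{invariance}, the theorem holds for all long rectangles. Any $P$ is obtained from such a rectangle by repeatedly deleting a vertex outside $P$ and taking the convex hull of the remaining lattice points. So it suffices to deduce the theorem for $A$ from the theorem for a polygon with lattice points $A\cup\{p\}$.

Fix a lifting function $f$ on $A$, an $f$-norm, and a solution $z$ with tropicalization $\ell$. A large generic value $f(p)$ extends $f$ to a lifting function on $A\cup\{p\}$. Extend the norm to $K(t_p,u_{1,p},\dots,u_{3k,p})$ by the rule of the largest term, and then to the algebraic closure. The new system differs from (\ref{system}) by the terms $u_{h,p}\,y(p)/t_p$, whose coefficients tend to zero as $f(p)\to\infty$. Since $z$ is simple, for large $f(p)$ Hensel's lemma gives a solution of the new system so close to $z$ that its tropicalization is again $\ell$. By hypothesis it is linked. If also $f(p)>\max_i\ell_i(p)$, none of its tiles contains $p$. So $z$ is linked, and Theorem \ref{main} is proved. \qed

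\section{The delightfulness defect}\label{defect}

\subsection{The case $k=2$}

For $p\in A$, let $n_p$ be the number of triangles of $D$ containing $p$. Let $r_p$ be the number of pairs $(L,v)$, where $L$ is a side of $P$ containing $p$ and $v$ is a neighbour of $p$ in $D$ at distance one from the line of $L$. For a vertex $p$ of $P$, let $m_p$ be the area of $P\setminus\conv(A\setminus\{p\})$. This is the multiplicity of $X$ at the corresponding point, and it depends only on the cone of $P$ at $p$. Put $\gamma(n)=\frac12(n-3)(n-4)$ and
$$\varepsilon_p=\begin{cases}\gamma(n_p)&\text{if $p$ is interior to $P$},\\ \gamma(n_p)+r_p-2&\text{if $p$ is inside a side of $P$},\\ \gamma(n_p)+r_p-2-\gamma(m_p)&\text{if $p$ is a vertex of $P$}.\end{cases}$$

\begin{thm}\label{two}
For every regular unimodular triangulation $D$ of $P$, all $\varepsilon_p$ are nonnegative and
$$\nu_2(X)=\bar\nu_2(D)+\sum_{p\in A}\varepsilon_p.$$
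If the star of $p$ is convex, with toric surface $Z_p$, then $\varepsilon_p=\nu_2(Z_p)$.
\end{thm}

\begin{proof}
Let $f$ be a lifting function of $D$. We show that $\varepsilon_p$ is the number of adapted linked $2$-sets with joint $p$. Let $f_h$ be obtained by adding $h\geq0$ to $f(p)$. It is strictly convex exactly for $h<h_0$, where $h_0=\infty$ if and only if $p$ is a vertex of $P$. Every nonzero relation of $f_h$ involves $p$, so $f_h$ is subgeneric.

Hence, for $h<h_0$, the subdivision induced by $f_h$ is a unimodular triangulation, except at finitely many values of $h$. At each of these it has exactly one parallelogram, with vertices $p$, $v'$, $v''$ and $v=v'+v''-p$. As $h$ passes this value, the edge $pv$ is replaced by $v'v''$. The linked sets to be counted consist of such a parallelogram and a triangle of the same subdivision which meets it only at $p$.

Suppose that $p$ lies in $N$ triangles just before the change, and that $\iota$ of the sides $pv',pv''$ lie on $\partial P$. Then the number of admissible triangles is $N-4+\iota$. The change lowers $N$ by one, so it lowers $\gamma(N)$ by $N-4$. It lowers $r_p$ by $\iota$, because $v$ has distance one from a side through $p$ exactly when $v'$ or $v''$ lies on that side. So the number we want is the total decrease of $\gamma(n_p)+r_p$.

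It remains to find the values for $h$ close to $h_0$. If $h_0<\infty$, then $p$ is not a vertex of the subdivision of $f_{h_0}$. Since $f_{h_0}$ is subgeneric, each cell containing $p$ is a triangle whose only other lattice point is $p$. So we end with $N\in\{3,4\}$ and $r_p=0$ if $p$ is interior, and with $N=2$ and $r_p=1$ if $p$ is inside a side.

If $p$ is a vertex, we end with $N=m_p$ and $r_p=2$. Indeed, let $w$ be the neighbour of $p$ on a side $L$. The triangle on $pw$ gives one neighbour at distance one from $L$. If there were two, let $v$ be the one further in the direction $w-p$. Then $pv$ would have the same midpoint as the segment from $w$ to $v+p-w\in A$, so it could not be an edge for large $h$. The formula now follows from Theorem \ref{main}.

Finally, apply the formula to a convex star. It has no skew $2$-set, and $\varepsilon_p$ is the same as in $P$. Its other points lie in at most two triangles, so they contribute nothing.
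\end{proof}

In particular, the inequality of \cite[Theor.~4.1]{Po} for $k=2$ holds without any intermediate subdivision.

\begin{ex}
For the triangulation $D'$ of the $3\times2$ rectangle in \cite[Ex.~4.6]{Po}, the bound given there is $33$, while $\nu_2=35$. The boundary point $q$ with non-convex star has $n_q=5$ and $r_q=3$. So $\varepsilon_q=2$, which is the missing amount.
\end{ex}

\begin{cor}
Let $P$ have area $d$ and $B$ boundary lattice points. Let $s$ be the number of pairs formed by a side of $P$ and a point of $A$ at distance one from its line. Then
$$\nu_2(X_P)=\tfrac12(d^2-10d+3B+12)+s-\sum_{p\text{ vertex of }P}\gamma(m_p).$$
\end{cor}

\begin{proof}
There are $(3d-B)/2$ interior edges, so $\bar\nu_2(D)=\binom d2-\sum\binom{n_p}2+(3d-B)/2$. We also have $\gamma(n)=\binom n2-3n+6$, $\sum n_p=3d$ and $\#A=(d+B+2)/2$. By Theorem \ref{two}, it suffices to show that $\sum r_p=B+s$.

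Let $p_0,\dots,p_e$ be the lattice points of a side, in order. Let $v_0$ and $v_{e+1}$ be the first and last points of $A$ at distance one from its line, and let $v_i$ be the apex of the triangle on $p_{i-1}p_i$. The neighbours of $p_i$ at distance one are exactly the lattice points from $v_i$ to $v_{i+1}$. Indeed, for such a point $v$, the vector $v-p_i$ is a nonnegative integral combination of the two edge vectors of a triangle at $p_i$; unless $v$ is an apex, both vectors leave the line of the side, so $v-p_i$ is one of them. Summing over $i$ gives $e$ plus the number of points at distance one. Now sum over the sides.
\end{proof}

This extends the formula of Cox and Sidman \cite{CS} to singular toric surfaces.

\subsection{Higher secant varieties}

For $k\geq3$ the defect is given by the finite count of Theorem \ref{main}, for which we do not have a closed expression in general. We give two applications. The first contains the case of one singular point of \cite[Theor.~4.1]{Po}.

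\begin{cor}
If $D$ refines a regular subdivision of $P$ into lattice polygons $P_1,\dots,P_s$, then for every $k$
$$\nu_k(X_P)-\bar\nu_k(D)\geq\sum_j\bigl(\nu_k(X_{P_j})-\bar\nu_k(D|_{P_j})\bigr).$$
\end{cor}

\begin{proof}
Let $f$ be a lifting function of $D$, and let $f^1$ be a convex function whose domains of linearity are the $P_j$. For large generic $N$, the function $f+Nf^1$ is a lifting function of $D$. Every linked set in $P_j$ adapted to $f|_{P_j}$ is adapted to it. Apply Theorem \ref{main} to $P$ and to the $P_j$.
\end{proof}

Delightful triangulations of sectional genus at most one were classified in \cite{Po}. The second application shows that they exist in every genus.

\begin{prop}
Let $P=[0,n]\times[0,2]$, which has $n-1$ interior points. The unimodular triangulation $D$ containing the edges $L_i=[(i+1,0),(i,2)]$, $0\leq i<n$, is regular and delightful.
\end{prop}

\begin{proof}
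The function $2(2a_1+a_2)^2+a_2^2$ induces $D$. Take a lifting function $f$ of $D$, and suppose that an adapted linked set has $q\geq1$ parallelograms, hence $q$ joints. By parity, every tile meets the middle row, and every parallelogram contains two consecutive points $(i,1),(i+1,1)$ of it. Such a parallelogram crosses $L_i$, and different parallelograms give different $i$.

If no endpoint of $L_i$ is a joint, then $L_i$ is an edge of the subdivision of $\hat f$, so no tile crosses it. The $L_i$ are disjoint. So there is exactly one joint on each of the $q$ edges found above, and there are no other joints. In particular there is none on the middle row, so no two of these edges are consecutive.

Let $L_i$ be one of them. No tile crosses $L_{i-1}$ or $L_{i+1}$, if these exist. So each of the two tiles at the joint on $L_i$ contains $(i,1)$ or $(i+1,1)$. But these two points lie in the same tile and are not joints, a contradiction.
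\end{proof}

\begin{thebibliography}{MOP}

\bibitem[CO]{CO} F. Catanese, K. Oguiso, \emph{The double point formula with isolated singularities and canonical embeddings}, arXiv:1902.04342.

\bibitem[CDM]{CDM} C. Ciliberto, O. Dumitrescu, R. Miranda, \emph{Degenerations of the Veronese and applications}, Bull. Belg. Math. Soc. Simon Stevin 16 (2009).

\bibitem[CS]{CS} D. Cox, J. Sidman, \emph{Secant varieties of toric varieties}, J. Pure Appl. Algebra 209 (2007).

\bibitem[Dr]{Dr} J. Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra 212 (2008).

\bibitem[GM]{GM} A. Gathmann, H. Markwig, \emph{The numbers of tropical plane curves through points in general position}, J. Reine Angew. Math. 602 (2007).

\bibitem[HS]{HS} B. Huber, B. Sturmfels, \emph{A polyhedral method for solving sparse polynomial systems}, Math. Comp. 64 (1995).

\bibitem[LB]{LB} P. Le Barz, \emph{Formules pour les tris\'ecantes des surfaces alg\'ebriques}, Enseign. Math. 33 (1987).

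\bibitem[Le]{Le} M. Lehn, \emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces}, Invent. Math. 136 (1999).

\bibitem[MOP]{MOP} A. Marian, D. Oprea, R. Pandharipande, \emph{The combinatorics of Lehn's conjecture}, J. Math. Soc. Japan 71 (2019).

\bibitem[Mi]{Mi} G. Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\R^2$}, J. Amer. Math. Soc. 18 (2005).

\bibitem[Po]{Po} E. Postinghel, \emph{Secant degree of toric surfaces and delightful planar toric degenerations}, Adv. Geom. 13 (2013). References are to the preprint arXiv:1012.2454.

\bibitem[Ra]{Ra} S. Rabinowitz, \emph{A census of convex lattice polygons with at most one interior lattice point}, Ars Combin. 28 (1989).

\bibitem[SS]{SS} B. Sturmfels, S. Sullivant, \emph{Combinatorial secant varieties}, Pure Appl. Math. Q. 2 (2006).

\bibitem[Vo]{Vo} C. Voisin, \emph{Segre classes of tautological bundles on Hilbert schemes of surfaces}, Algebr. Geom. 6 (2019).

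\end{thebibliography}

\end{document}
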